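\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mH}{\mathcal H}
\newcommand{\CG}{\mathcal C^G}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\codim}{codim}
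\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Equivariant min-max hypersurfaces in all dimensions]{Equivariant min-max hypersurfaces of multiplicity one in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed connected Riemannian manifold with positive Ricci curvature, and $G$ a compact Lie group of isometries whose orbits have codimension at least three. We prove that, for every $p$, the $p$-th equivariant width is the area of a connected multiplicity one minimal $G$-hypersurface. This hypersurface bounds a $G$-invariant domain, has $G$-index at most $p$, and is smooth off a set of codimension seven. No upper bound on the dimension or on the codimension of the orbits is needed, and the lower bound three is optimal. The main step shows, in every dimension, that a component of higher multiplicity in a bounded index Allen--Cahn limit is stable. As an application, for generic invariant metrics and orbits of codimension between three and seven, the $p$-th width is attained with $G$-index exactly $p$.
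\end{abstract}
\maketitle

\section{Introduction}

A closed Riemannian manifold $M^{n+1}$ with positive Ricci curvature contains no stable two-sided closed minimal hypersurface, so one looks for saddle points of the area. They are supplied by the min-max theory of Almgren, Pitts \cite{Pi} and Schoen--Simon \cite{SS}, applied to the widths $\omega_p(M)$, $p\ge1$, of the volume spectrum (see \cite{MN17}). The resulting hypersurfaces are smooth away from a set of dimension at most $n-7$, but they come with integer multiplicities which the construction does not control.

For $p=1$ and $\Ric_M>0$ the situation is understood in all dimensions. By the work of Zhou \cite{Z15,Z17}, Ketover--Marques--Neves \cite{KMN} and Ram\'irez-Luna \cite{RL}, the first width of an orientable manifold is attained with multiplicity one and index one. Bellettini \cite{Be} proved multiplicity one for the Allen--Cahn mountain pass. For $p\ge2$, and metrics which are bumpy or have positive Ricci curvature, multiplicity one was proved by Chodosh--Mantoulidis \cite{CM} when $n+1=3$ and by Zhou \cite{Z20} when $3\le n+1\le7$. Liu, Luo, Wang, Wei, Wei and Wu \cite{L} recently obtained it for all Allen--Cahn limits of bounded index when $3\le n+1\le7$, by means of a sheeting theorem valid up to dimension ten.

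Now let a compact Lie group $G$ act on $M$ by isometries. T.~Wang \cite{W22,W23d} developed the Almgren--Pitts theory of $G$-invariant boundaries and the corresponding widths $\omega_p^G(M)$. The first of these is also written $W^G(M)$. In \cite{W} he assumed that $M$ is orientable, $\Ric_M>0$ and $3\le\codim(G\cdot x)\le7$ for all $x$. He showed that $W^G(M)$ is then attained by a multiplicity one hypersurface with a $G$-invariant unit normal, which has $G$-index one and least area among minimal hypersurfaces of this kind. In \cite{W26} he extended the multiplicity one statement to all $p$, with $G$-index at most $p$, for the same range of codimensions. An equivariant Allen--Cahn theory has been set up by Caju, Gaspar and Marx-Kuo \cite{CGM}.

Our main result removes the upper bound on the codimension for all $p$ at once. Minimal hypersurfaces are allowed a singular set of dimension at most $n-7$ (Definition \ref{def:min}).

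\begin{theorem}\label{main}
Let $M^{n+1}$ be a closed connected Riemannian manifold with positive Ricci curvature, and let a compact Lie group $G$ act on it by isometries with
\begin{equation}\label{codim}
\codim(G\cdot x)\ge3\qquad\text{for all }x\in M.
\end{equation}
Then for every $p\ge1$ there is a connected minimal $G$-hypersurface $\Sigma_p$ with $\mH^n(\Sigma_p)=\omega_p^G(M)$ and the following properties.
\begin{itemize}
\item[(i)] $\Sigma_p$ bounds a $G$-invariant open set, so its regular part has a $G$-invariant unit normal.
\item[(ii)] $1\le\Index_G(\Sigma_p)\le p$. In particular $\Sigma_1$ has $G$-index one.
\item[(iii)] $\Sigma_1$ has least area among the minimal $G$-hypersurfaces that bound $G$-invariant open sets. Every minimal $G$-hypersurface has area strictly greater than $\frac12W^G(M)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:sharp}
We comment on the hypotheses.
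\begin{itemize}
\item[(i)] The singular set is invariant, so it consists of orbits of codimension at least $8$. Hence $\Sigma_p$ is smooth in the setting of \cite{W,W26}. To our knowledge the theorem is new even for trivial $G$ when $p\ge2$ and $n+1\ge8$.
\item[(ii)] The number $3$ in \eqref{codim} cannot be lowered. Let $\Z_2\times SO(k+1)$ act on $S^2\times S^k$, $k\ge2$, with $\Z_2$ antipodal on $S^2$. The orbits have codimension two. The only invariant minimal hypersurfaces are the products of a great circle with $S^k$, and $\Z_2$ exchanges their two sides. In cohomogeneity one, $O(n+1)\times O(1)$ acting on $S^{n+1}$ gives the same obstruction.
\item[(iii)] One cannot replace $\Ric_M>0$ by $\Ric_M\ge0$, by the examples of Z.~Wang and Zhou \cite{WZ}.
\end{itemize}
\end{remark}

Theorem \ref{main} is deduced from a result with no curvature assumption. For a minimal hypersurface we put $Q=|A|^2+\Ric_M(\nu,\nu)$, which does not depend on the sign of the unit normal $\nu$.

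\begin{theorem}\label{general}
Let $M$ be closed and connected, let $G$ satisfy \eqref{codim}, and let $p\ge1$. There are a minimal $G$-hypersurface $\Sigma$ with $\Index_G(\Sigma)\le p$ and an invariant locally constant function $m:\reg\Sigma\to\{1,2,\dots\}$ with $\int_\Sigma m\,d\mH^n=\omega_p^G(M)$ such that the following hold.
\begin{itemize}
\item[(i)] Every component $S$ of $\reg\Sigma$ on which $m\ge2$ satisfies
\begin{equation}\label{stab}
\int_SQ\eta^2\le\int_S|\nabla\eta|^2\qquad\text{for all }\eta\in C_c^\infty(S).
\end{equation}
If such an $S$ is compact, then $\Delta_S\varphi+Q\varphi=0$ has a positive solution.
\item[(ii)] If $m\equiv1$, then $\Sigma$ bounds a $G$-invariant open set. If moreover $\Sigma$ is smooth, then $p\le\Index_G(\Sigma)+\Null(\Sigma)$.
\end{itemize}
\end{theorem}

It is conjectured in \cite{W} that, for a generic invariant metric, $p$-parameter equivariant min-max gives multiplicity one, a $G$-invariant normal and $G$-index $p$. The first two properties and the upper index bound are proved in \cite{W26}. Theorem \ref{general} adds the lower bound; for trivial $G$ this is due to Marques--Neves \cite{MN21}. An invariant metric is \emph{$G$-bumpy} if no finite cover of a smooth closed embedded minimal $G$-hypersurface has a nonzero Jacobi field. Such metrics are generic among invariant metrics \cite[Theorem 1.3]{W23}.

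\begin{corollary}\label{generic}
Suppose $3\le\codim(G\cdot x)\le7$ for all $x\in M$ and the metric is $G$-bumpy. Then for every $p\ge1$, $\omega_p^G(M)$ is the area of a smooth closed embedded minimal $G$-hypersurface which bounds a $G$-invariant open set and has $G$-index exactly $p$.
\end{corollary}

We do not prove generic multiplicity one in the range where singularities can occur.

The idea of the proof is as follows. We show that $\omega_p^G(M)$ is a limit of min-max values of the Allen--Cahn energy $E_\eps$ on invariant functions. The corresponding solutions are locally stable off finitely many orbits. If their limit has multiplicity at least two, the gap $s$ between two sheets should be an approximate positive Jacobi field. This is the strategy of \cite{CM,L}, where it is carried out with pointwise estimates for the sheets. In high dimensions we have no such estimates, and we do not even know that the level sets are graphs.

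We use integral information instead. A suitable level set has mean curvature $O(\eps)$ in $L^1$. Where it is steep, its second fundamental form is bounded by a term that is $O(\eps)$ in $L^1$ plus a term that is $o(1)$ in $L^2$. We cut off the steep part and sum over all pairs of points of the level set that lie on a common normal geodesic of the limit. Testing the equation for $s$ against $\eta^2/(s+L\eps)$ then gives \eqref{stab} up to an error $C/L$, because $s\gg\eps$ on most normal geodesics. The argument does not depend on the dimension.

Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:minmax} compares the two min-max theories and constructs the limit hypersurface. Section \ref{sec:mult} contains the analysis of higher multiplicity, and Section \ref{sec:proof} proves the main theorems.

\section{Preliminary}\label{sec:prelim}

Throughout, $M^{n+1}$ is closed and connected, $G$ satisfies \eqref{codim}, and $K>0$ is a constant with $\Ric_M\ge-K$. The heat semigroup of $M$ is $P_t=e^{t\Delta}$.

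\subsection{Lie group actions}
We write $B_r^G(x)$ for the open $r$-neighborhood of $G\cdot x$, and $d\gamma$ for the Haar probability measure. If $\varphi$ is Lipschitz, then
\begin{equation}\label{sym}
\varphi_G=\Big(\int_G(\varphi\circ\gamma)^2\,d\gamma\Big)^{1/2}\quad\text{is invariant, and}\quad|\nabla\varphi_G|^2\le\int_G|\nabla(\varphi\circ\gamma)|^2\,d\gamma.
\end{equation}
Consider a form $\int|\nabla\varphi|^2+P\varphi^2$ with invariant potential $P$. By \eqref{sym}, if it is negative on some function supported in an invariant open set, then it is negative on an invariant function supported there.

\subsection{Geometric measure theory}
We call a smooth minimal hypersurface $S$ \emph{stable} if it satisfies \eqref{stab}. For one-sided $S$ this means that the two-sided double cover is stable.

\begin{definition}\label{def:min}
A \emph{minimal hypersurface} is a nonempty compact set $\Sigma$ with $\mH^n(\Sigma)<\infty$ which is stationary and is the closure of its smooth embedded part $\reg\Sigma$. We require that $\sing\Sigma=\Sigma\setminus\reg\Sigma$ has Hausdorff dimension at most $n-7$ (it is empty if $n\le6$), and that every point has a neighborhood in which $\reg\Sigma$ is stable. The last condition is automatic at regular points.

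If $\Sigma$ is invariant, it is a \emph{minimal $G$-hypersurface}. It \emph{bounds} an open set $\Omega$ if $\Omega$ is a union of components of $M\setminus\Sigma$ lying on exactly one side of each regular point.
\end{definition}

The \emph{$G$-index} $\Index_G(\Sigma)$ is the largest dimension of a space of invariant normal fields $\xi$, compactly supported in $\reg\Sigma$, on which $\int|\nabla^\perp\xi|^2-Q|\xi|^2$ is negative definite. For smooth $\Sigma$, $\Index(\Sigma)$ and $\Null(\Sigma)$ are the usual index and nullity. If $\Ric_M>0$, then $\pi_1(M)$ is finite, so a smooth connected $G$-hypersurface with an invariant unit normal bounds an invariant open set. Thus Theorem \ref{main}(iii) covers the competitors considered in \cite{W}.

We use three known facts.
\begin{itemize}
\item[(R1)] Let $V$ be a stationary integral $n$-varifold with $\mH^{n-1}(\sing V)=0$, and suppose each point has a neighborhood in which $\reg V$ is stable. Then $\dim\sing V\le n-7$, and $\sing V=\emptyset$ if $n\le 6$ \cite{Wi}.
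\item[(R2)] If a tangent cone of a minimal hypersurface at $x$ is a multiple of a hyperplane, then $x$ is a regular point \cite{SS,Wi}.
\item[(R3)] Let $V$ be a stationary integral varifold. Let $Z$ be either a compact set with $\mH^{n-2}(Z)=0$ or a finite union of orbits. Then there are Lipschitz functions $\zeta_j:M\to[0,1]$ vanishing near $Z$, with $\zeta_j\to1$ $\|V\|$-a.e.\ and $\int|\nabla\zeta_j|^2d\|V\|\to0$.
\end{itemize}
Fact (R3) follows from the monotonicity formula. In the first case one uses a covering. In the second, \eqref{codim} gives $\|V\|(B_r^G(x))\le Cr^2$, and one uses a logarithmic cutoff.

\subsection{$G$-sweepouts and $G$-widths}
Let $\CG$ be the space of invariant sets of finite perimeter, modulo null sets, with the $L^1$ distance. Put $s_\Omega=2\cdot\mathbf 1_\Omega-1$.

A \emph{$p$-complex} is a finite simplicial complex $X$ with a free simplicial involution $x\mapsto-x$, such that the class $\lambda\in H^1(X/\pm;\Z_2)$ of the double cover satisfies $\lambda^p\ne0$. This condition passes to the $p$-skeleton, so we always take $\dim X=p$.

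\begin{definition}
A \emph{$(G,p)$-sweepout} is a continuous map $x\mapsto\Omega_x$ from a $p$-complex to $\CG$ with $\Omega_{-x}=M\setminus\Omega_x$. It has \emph{no concentration of mass on orbits} if $\sup_{x,y}\Per(\Omega_x;B_r^G(y))\to0$ as $r\to0$. We set
\[
\omega_p^G(M)=\inf\,\sup_{x\in X}\Per(\Omega_x),
\]
where the infimum is over $(G,p)$-sweepouts with no concentration of mass on orbits. The infimum over all $(G,p)$-sweepouts is denoted by $\widehat\omega_p^G(M)$.
\end{definition}

Taking boundaries identifies $\CG$ modulo complementation with the space of invariant mod $2$ boundaries in the flat topology. So $\omega_p^G(M)$ is the equivariant volume spectrum, and $\omega_1^G(M)=W^G(M)$. Every sweepout contains a set of half the total volume, so $\widehat\omega_p^G(M)>0$ by the isoperimetric inequality.

\subsection{The Allen--Cahn equation}
Let $W(u)=\frac14(1-u^2)^2$ on $[-2,2]$. Extend it to a smooth even function with $W'>0$ on $(1,\infty)$ and $W''$ a positive constant near infinity. Set
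\[
E_\eps(u)=\int_M\frac\eps2|\nabla u|^2+\frac{W(u)}\eps,\qquad\sigma=\int_{-1}^1\sqrt{2W}.
\]
Critical points solve $\eps^2\Delta u=W'(u)$. Apart from $u\equiv\pm1$ they satisfy $|u|<1$, by the maximum principle. The second variation is $D^2E_\eps(\varphi)=\int\eps|\nabla\varphi|^2+\eps^{-1}W''(u)\varphi^2$, and $u$ is \emph{stable in} an open set if this form is nonnegative on functions compactly supported there. For invariant $u$, $\Index_G(u)$ and $\Null_G(u)$ refer to the restriction of the form to the space $H^1_G$ of invariant $H^1$ functions.

\begin{theorem}\label{known}
Let $u_k$ be solutions with $\eps_k\to0$, $|u_k|<1$ and bounded energy. After passing to a subsequence, the following hold.
\begin{itemize}
\item[(a)] \textup{(\cite{HT}; see \cite{Gu} for manifolds.)} The varifolds with weight $\sigma^{-1}\eps_k|\nabla u_k|^2dx$ and tangent planes $(\nabla u_k)^\perp$ converge to a stationary integral varifold $V$. Also $\frac{\eps_k}2|\nabla u_k|^2-\eps_k^{-1}W(u_k)\to0$ in $L^1$. Moreover $u_k\to s_\Omega$ in $L^1$, and locally uniformly off $\spt V$, for a set $\Omega$ of finite perimeter. The multiplicity $m$ of $V$ is odd a.e.\ on $\partial^*\Omega$ and even a.e.\ elsewhere.
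\item[(b)] \textup{(\cite{To,TW,Gu}.)} If infinitely many $u_k$ are stable in an open set, then in that set $\reg V$ is stable and $\dim\sing V\le n-7$.
\item[(c)] \textup{(\cite{Ga}; see also \cite{Ma}.)} Let $\xi$ be a normal field compactly supported in $\reg V$. Let $\hat\xi$ be its extension by parallel transport along normal geodesics, cut off by a function of the distance to $\spt V$. Then
\[
\sigma^{-1}D^2E_{\eps_k}\big(\la\hat\xi,\nabla u_k\ra\big)\to\int m\,\big(|\nabla^\perp\xi|^2-Q|\xi|^2\big)\,d\mH^n.
\]
\item[(d)] \textup{(\cite{CM}, \cite[Theorem 1(c)]{Ma}.)} If $V$ is a smooth closed hypersurface $\Sigma$ with multiplicity one, then $\Index(u_k)+\Null(u_k)\le\Index(\Sigma)+\Null(\Sigma)$ for large $k$.
\end{itemize}
\end{theorem}

\section{Equivariant min-max theory}\label{sec:minmax}

Define
\[
c_{\eps,p}=\inf\,\max_{x\in X}E_\eps(h_x),
\]
where the infimum is over $p$-complexes $X$ and odd continuous maps $h:X\to H^1_G$. These are the invariant versions, considered in \cite{CGM}, of the widths of Gaspar--Guaraco \cite{GG}.

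\subsection{Comparison of the widths}

\begin{theorem}\label{compare}
For every $p\ge1$ we have $\lim_{\eps\to0}\sigma^{-1}c_{\eps,p}=\omega_p^G(M)=\widehat\omega_p^G(M)<\infty$.
\end{theorem}

For trivial $G$, the comparison with $c_{\eps,p}$ is due to Gaspar--Guaraco \cite{GG} and Dey \cite{De}. We give a direct proof for all $G$. Its cut-and-paste step is close to arguments in \cite{CL,De}.

\begin{lemma}\label{tubes}
Given $\delta>0$, there are $v_0>0$ and finitely many points $y_i$ and radii $r_i$, with $2r_i$ below the normal injectivity radius of $G\cdot y_i$, having the following property. For each Borel set $Z$ with $\Vol(Z)\le v_0$ there is an increasing $L^1$-continuous family $H_t$, $t\in[0,1]$, with $H_0=\emptyset$, $H_1=M$ and $\mH^n(Z\cap\partial H_t)\le\delta$. Each $H_t$ is a union of tubes $B^G_{t_i}(y_i)$ with $0\le t_i\le2r_i$.
\end{lemma}

\begin{proof}
By \eqref{codim} and compactness, $M$ is covered by finitely many tubes $B^G_{r_i}(y_i)$ such that $\mH^n(\partial B^G_t(y_i))\le\delta/2$ for all $t\le2r_i$. By the coarea formula there are $r_i'\in[r_i,2r_i]$ with $\mH^n(Z\cap\partial B^G_{r_i'}(y_i))\le\Vol(Z)/r_i$. Inflate the tubes one after another, from radius $0$ to radius $r_i'$, and choose $v_0$ with $v_0\sum r_i^{-1}\le\delta/2$.
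\end{proof}

For $\Lambda>0$ and $f\in L^1(M)$ put
\[
\mathcal I_f(\Omega)=\Per(\Omega)+\Lambda\|s_\Omega-f\|_{L^1},\qquad\mathfrak m(f)=\inf_{\Omega\in\CG}\mathcal I_f(\Omega).
\]
Both are $\Lambda$-Lipschitz in $f$, and $\mathcal I_{-f}(M\setminus\Omega)=\mathcal I_f(\Omega)$.

\begin{lemma}\label{select}
Given $p$ and $L,\delta>0$, there is $\Lambda>0$ with the following property. Let $X$ be a $p$-complex and $f:X\to L^1(M)$ an odd continuous map with $\mathfrak m(f_x)\le L$ for all $x$. Then there is a $(G,p)$-sweepout on $X$, with no concentration of mass on orbits, such that $\mathcal I_{f_x}(\Omega_x)\le\mathfrak m(f_x)+\delta$ for all $x$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tubes} with $\delta'=\delta/(7p+1)$, and take $\Lambda=p(L+2\delta')/v_0$. Write $e_x=\mathcal I_{f_x}-\mathfrak m(f_x)\ge0$. Subdivide $X$ so that each simplex is disjoint from its antipode and $\Lambda\|f_x-f_y\|_{L^1}\le\delta'$ whenever $x,y$ lie in one simplex. For such $x,y$ we have $|e_x-e_y|\le2\delta'$. We work on one simplex of each antipodal pair and take complements on the other.

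At each vertex $v$ choose $\Omega_v$ with $e_v(\Omega_v)\le\delta'$. We extend by induction over the skeleta, so that on a $j$-simplex $\alpha$
\begin{equation}\label{induct}
e_x(\Omega_x)\le(7j+1)\delta',\qquad\bigcap_{v\in\alpha}\Omega_v\subset\Omega_x\subset\bigcup_{v\in\alpha}\Omega_v .
\end{equation}
Suppose this has been done on $\partial\alpha$, and fix a vertex $v_*$ of $\alpha$. Every vertex $v$ of $\alpha$ satisfies $\Lambda\|s_{\Omega_v}-f_{v_*}\|_{L^1}\le L+2\delta'$, so $\Vol(\Omega_v\triangle\Omega_{v_*})\le(L+2\delta')/\Lambda$. Let $Z$ be the set of points at which $\bigcup_{v\in\alpha}(\Omega_v\triangle\Omega_{v_*})$ does not have density zero. Then $\Vol(Z)\le v_0$, and Lemma \ref{tubes} gives a family $H_t$.

Write a point of $\alpha$ as $x=(1-t)y+tx_\alpha$, where $y\in\partial\alpha$ and $x_\alpha$ is the barycenter. Set
\[
\Omega_x=(\Omega_y\setminus H_t)\cup(\Omega_{v_*}\cap H_t),\qquad\Omega_x'=(\Omega_{v_*}\setminus H_t)\cup(\Omega_y\cap H_t).
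\]
Then $x\mapsto\Omega_x$ is a continuous extension satisfying the inclusions in \eqref{induct}. On $\partial^*H_t\setminus Z$ the sets $\Omega_y$ and $\Omega_{v_*}$ have the same traces. The gluing formula for $BV$ functions \cite[Theorem 3.84]{AFP} therefore gives
\[
\Per(\Omega_x)+\Per(\Omega_x')\le\Per(\Omega_y)+\Per(\Omega_{v_*})+2\mH^n(Z\cap\partial H_t).
\]
The $L^1$ terms of the two pairs of sets have equal sums. Since $e_x(\Omega_x')\ge0$, we obtain
\[
e_x(\Omega_x)\le e_x(\Omega_y)+e_x(\Omega_{v_*})+2\delta'\le(7j-4)\delta'+3\delta'+2\delta',
\]
which completes the induction.

Up to a null set, $\partial^*\Omega_x$ lies in the union of the finitely many $\partial^*\Omega_v$ and a bounded number of hypersurfaces $\partial B^G_t(y_i)$, $t\le2r_i$. The area measures of all these sets, together with the zero measure, form a weakly compact family. No member of the family charges an orbit. By compactness there is no concentration of mass on orbits.
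\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
\emph{Step 1: finiteness.} Take one family $H_t$ from Lemma \ref{tubes} and let $\theta(y)=\inf\{t:y\in H_t\}$. The sets $\{\sum_{i=0}^pa_i\theta^i>0\}$, $a\in S^p$, form a $(G,p)$-sweepout with perimeters at most $p\sup_t\Per(H_t)$. So $\widehat\omega_p^G<\infty$. Since $\widehat\omega_p^G\le\omega_p^G$, two inequalities remain.

\emph{Step 2: $\omega_p^G\le\liminf\sigma^{-1}c_{\eps,p}$.} Fix $L>\liminf\sigma^{-1}c_{\eps,p}$ and $b,\delta\in(0,1)$. Put $\sigma_b=\int_{-1+b}^{1-b}\sqrt{2W}$, and take $\Lambda$ from Lemma \ref{select} for the bound $\sigma L/\sigma_b+\delta$. For arbitrarily small $\eps$ there is an odd family $h_x$ with $E_\eps(h_x)\le\sigma L$. After truncation, $|h_x|\le1$.

We have $\int\sqrt{2W(h_x)}\,|\nabla h_x|\le\sigma L$. By the coarea formula, some $\Omega=\{h_x>t\}$ with $|t|\le1-b$ has perimeter at most $\sigma L/\sigma_b$. Also $|s_\Omega-h_x|\le(1-h_x^2)/b$, and the right side has $L^1$ norm $O(\sqrt\eps)$. Thus $\mathfrak m(h_x)\le\sigma L/\sigma_b+\delta$ for all $x$ when $\eps$ is small. Lemma \ref{select} gives $\omega_p^G\le\sigma L/\sigma_b+2\delta$. Let $b,\delta\to0$.

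\emph{Step 3: $\limsup\sigma^{-1}c_{\eps,p}\le\widehat\omega_p^G$.} Let $\mathcal N$ be the standard Gaussian distribution function and $\phi=\mathcal N'$. For $\Omega\in\CG$ other than $\emptyset$ and $M$, put $f_t=P_t\mathbf1_\Omega$ and $y_t=\mathcal N^{-1}(f_t)$. The estimate of Bakry--Ledoux \cite{BL} (see \cite[\S8.6]{BGL}) states that $|\nabla y_t|^2\le K/(1-e^{-2Kt})$. Also $\int|\nabla f_t|\le e^{Kt}\Per(\Omega)$. Hence
\[
\frac d{dt}\int\phi(y_t)=-\int y_t\Delta f_t=\int\la\nabla y_t,\nabla f_t\ra\le\frac{1+O(t)}{\sqrt{2t}}\Per(\Omega),
\]
and $\int\phi(y_t)\to0$ as $t\to0$. So $y=y_{\eps^2/2}$ satisfies, uniformly in $\Omega$,
\begin{equation}\label{gauss}
\eps|\nabla y|\le1+o(1),\qquad\eps^{-1}\int\phi(y)\le(1+o(1))\Per(\Omega).
\end{equation}

Let $\Theta:\R\to[-1,1]$ be smooth and odd, and equal to $\pm1$ near $\pm\infty$. The function $\kappa=\frac12\Theta'^2+W(\Theta)$ has compact support, and $\sigma'=\int_\R\kappa$ can be made arbitrarily close to $\sigma$. Fix $a>0$ with $a\kappa\le\phi$. Put $u_\Omega=\Theta(y)$, with $u_M=1$ and $u_\emptyset=-1$. Since $u_\Omega$ is a smooth function of $P_{\eps^2/2}\mathbf1_\Omega$, the map $\Omega\mapsto u_\Omega$ is odd and continuous from $\CG$ to $H^1_G$. By \eqref{gauss},
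\[
E_\eps(u_\Omega)\le(1+o(1))\,\eps^{-1}\int\kappa(y).
\]

Let $L>\widehat\omega_p^G$ and $\delta>0$. Take a sweepout with perimeters at most $L$, and apply Lemma \ref{select} to its signed indicator functions. The new sweepout has $\Per(\Omega_x)\le L+\delta$. Because $\mathfrak m$ is continuous, it also satisfies
\[
\limsup_k\Per(\Omega_{x_k})\le\Per(\Omega_x)+\delta\qquad\text{whenever }x_k\to x.
\]
Let $\eps_k\to0$ and $x_k\to x$, and let $y_k$ be the function associated with $\Omega_{x_k}$ and $\eps_k$. We may assume $\Omega_{x_k}\neq\emptyset,M$, since otherwise the energy is zero. For every $t\in\R$ we have $\{y_k>t\}\to\Omega_x$ in $L^1$. The first bound in \eqref{gauss}, the coarea formula, Fatou's lemma and lower semicontinuity of the perimeter give
\[
\liminf_k\eps_k^{-1}\int(\phi-a\kappa)(y_k)\ge\liminf_k\int(\phi-a\kappa)(y_k)\,|\nabla y_k|\ge(1-a\sigma')\Per(\Omega_x).
\]
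Subtracting this from the second bound in \eqref{gauss} yields
\[
\limsup_k\eps_k^{-1}\int\kappa(y_k)\le\sigma'\Per(\Omega_x)+\delta/a.
\]
As $X$ is compact, $\limsup c_{\eps,p}\le\sigma'(L+\delta)+\delta/a$. Let $\delta\to0$, and then $\sigma'\to\sigma$.
\end{proof}

\subsection{Min-max theorems}

\begin{proposition}\label{critical}
For small $\eps$ there is an invariant solution $u$ with $|u|<1$, $E_\eps(u)=c_{\eps,p}$ and $\Index_G(u)\le p\le\Index_G(u)+\Null_G(u)$.
\end{proposition}

\begin{proof}
By Theorem \ref{compare}, $0<c_{\eps,p}<E_\eps(0)$ for small $\eps$. A compact symmetric subset of $H^1_G\setminus\{0\}$ admits an odd map into a finite symmetric polyhedron lying in any given neighborhood of it. Odd maps do not decrease the cohomological $\Z_2$-index. Hence $c_{\eps,p}$ is also the min-max value over compact symmetric sets of cohomological index at least $p+1$.

On the Hilbert space $H^1_G$, the functional $E_\eps$ is even and $C^2$, satisfies the Palais--Smale condition, and has Fredholm Hessians. For such a functional, if this min-max value is less than the value at $0$, it is attained at a critical point with $\text{index}\le p\le\text{index}+\text{nullity}$. This is the theorem of \cite[Chapter 10]{Gh}, in the form used in \cite[Theorem 3.3]{GG}. The $H^1$-gradient of $E_\eps$ at an invariant function is invariant, so the critical point solves the equation.
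\end{proof}

The regularity of invariant limit interfaces is studied in \cite{CGM}. Under \eqref{codim} the argument is short, and we include it.

\begin{proposition}\label{regular}
Let $u_k$ be invariant solutions as in Theorem \ref{known}, with $\Index_G(u_k)\le p$ and $V\ne0$. Then $\Sigma=\spt V$ is a minimal $G$-hypersurface and $\Index_G(\Sigma)\le p$. After passing to a subsequence, there is a union $\mathcal B$ of at most $p$ orbits such that each point of $M\setminus\mathcal B$ has a neighborhood in which $u_k$ is stable for all large $k$.
\end{proposition}

\begin{proof}
By \eqref{sym}, $u_k$ is stable in at least one of any $p+1$ disjoint invariant open sets.

Suppose there are an orbit $G\cdot x$, radii $r_k\to0$ and a subsequence along which $u_k$ is unstable in $B^G_{r_k}(x)$. Put this orbit into $\mathcal B$, pass to the subsequence, and repeat with the remaining orbits. The process stops after at most $p$ steps, and then $\mathcal B$ has the stated property. By Theorem \ref{known}(b) and \eqref{codim}, $\mH^{n-1}(\sing V)=0$.

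Let $x\in\mathcal B$. There is $r>0$ such that, for each $r'\in(0,r)$, infinitely many $u_k$ are stable in $B^G_r(x)\setminus\overline{B^G_{r'}(x)}$. Otherwise we could find $p+1$ disjoint invariant annuli in all of which $u_k$ is unstable for large $k$. So $\reg V$ is stable in $B^G_r(x)\setminus G\cdot x$, and by (R3) in $B^G_r(x)$. Now (R1) bounds the singular set. The multiplicity is locally constant on $\reg\Sigma$ by the constancy theorem, and $\Sigma$ itself is stationary by (R3).

Finally, $\la\hat\xi,\nabla u_k\ra$ is invariant when $\xi$ is. So Theorem \ref{known}(c) gives $\Index_G(\Sigma)\le p$.
\end{proof}

\section{Limit interfaces of higher multiplicity}\label{sec:mult}

The group plays no role in this section. Let $u_k$ and $V$ be as in Theorem \ref{known}. Let $S$ be a connected open subset of $\reg V$, of multiplicity $m$. We assume that
\begin{equation}\label{locstab}
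\text{each point of $S$ has a neighborhood in $M$ in which $u_k$ is stable for all large $k$.}
\end{equation}

\begin{theorem}\label{key}
If $m\ge2$, then $S$ is stable.
\end{theorem}

Note that \eqref{locstab} by itself gives only the stability of small pieces of $S$.

We drop the index $k$. Limits and $o(1)$ refer to $k\to\infty$, and constants $C$ do not depend on $k$.

Fix an open set $S'\Subset S$. Choose $r>0$ so small that the normal exponential map embeds the closed $r$-disc bundle over a neighborhood of $\overline{S'}$, with image meeting $\spt V$ only in $S$. Let $U$ be the open tube of radius $r$ over $S'$, and $\pi:U\to S'$ the projection. Let $z$ be the signed distance to $S$ and $e=\nabla z$; both are defined locally, up to sign. Off $\spt V$ we have $W''(u)>0$ for large $k$, locally uniformly. So every point of $\overline U$ has a neighborhood in which $u$ is stable for large $k$.

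Where $\nabla u\ne0$, put $\nu=\nabla u/|\nabla u|$ and define the \emph{tilt} $\tau=(1-\la\nu,e\ra^2)^{1/2}$. Elsewhere put $\tau=0$. Varifold convergence gives
\begin{equation}\label{tilt}
\int\tau\,\eps|\nabla u|^2\to0\qquad\text{on a neighborhood of }\overline U.
\end{equation}

\subsection{Integral estimates}
Define $\rho$, $w$, $q$ and $\mu$ by
\[
u=\tanh\frac{\rho}{\sqrt2\,\eps},\qquad w=\frac{1-u^2}{\sqrt2},\qquad q=1-|\nabla\rho|^2,\qquad d\mu=\frac{w^2}\eps\,dx.
\]
Then $\nabla u=w\nabla\rho/\eps$, so $\eps|\nabla u|^2dx=|\nabla\rho|^2d\mu$. Also $\mu(M)\le C$, and $\int|q|\,d\mu\to0$ by Theorem \ref{known}(a). The equation gives
\begin{equation}\label{ids}
\Delta\rho=-\frac{\sqrt2\,uq}\eps,\qquad\nabla\log w=-\frac{\sqrt2\,u\nabla\rho}\eps,\qquad\eps^2\Delta w=\big(2u^2-(1-u^2)|\nabla\rho|^2\big)w.
\end{equation}
Inserting the first identity into Bochner's formula for $\rho$, we get
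\begin{equation}\label{bochner}
\frac{\dv(w^2\nabla q)}{2w^2}=\frac{\sqrt2\,wq|\nabla\rho|^2}{\eps^2}-|\nabla^2\rho|^2-\Ric_M(\nabla\rho,\nabla\rho).
\end{equation}

The first lemma is a version of Modica's inequality \cite{Mo}.

\begin{lemma}\label{modica}
For large $k$ we have $|\nabla\rho|\le2$ and $q\ge-4K\eps^2w^{-1/2}$ on $M$, and $\int_Mw\le C\eps$.
\end{lemma}

\begin{proof}
Put $y=-q$ and $b=\nabla\log w$. Where $y>0$ we have $y\le|\nabla\rho|^2$, and \eqref{bochner} gives
\[
\Delta y+2\la b,\nabla y\ra\ge2\eps^{-2}(1-u^2)y|\nabla\rho|^2+2|\nabla^2\rho|^2-2K|\nabla\rho|^2.
\]
At a positive maximum of $y$, use $|\nabla^2\rho|^2\ge(\Delta\rho)^2/(n+1)$. This gives $\frac2{n+1}y^2\le K\eps^2(1+y)$, so $y\le C\eps$ everywhere.

At a positive maximum of $yw^{1/2}$ we have $\nabla\log y=-b/2$. By \eqref{ids},
\[
\eps^2|b|^2=2u^2|\nabla\rho|^2,\qquad\eps^2\Delta\log w=-(1-u^2)|\nabla\rho|^2-2u^2y.
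\]
Hence at that point
\begin{align*}
0\ge\Delta\log(yw^{1/2})&\ge\frac34|b|^2+\frac{2(1-u^2)|\nabla\rho|^2}{\eps^2}-\frac{2K|\nabla\rho|^2}y+\frac12\Delta\log w\\
&=\frac{\frac32|\nabla\rho|^2-u^2y}{\eps^2}-\frac{2K|\nabla\rho|^2}y\ \ge\ |\nabla\rho|^2\Big(\frac1{2\eps^2}-\frac{2K}y\Big).
\end{align*}
So $y\le4K\eps^2$ there. As $w\le1$, the second claim follows. Integrating the last identity in \eqref{ids} gives $2\int w=\sqrt2\int(2+|\nabla\rho|^2)w^2\le C\eps$.
\end{proof}

Weighted $O(\eps^2)$ bounds for the discrepancy of stable solutions in Euclidean space appear in \cite[Section 2]{L}. The next lemma is an estimate of this kind.

\begin{lemma}\label{integral}
We have
\[
\int_U\Big(\frac{w|q|}{\eps^2}+|\nabla^2\rho|^2+\frac{w|\nabla q|}\eps\Big)d\mu\le C.
\]
\end{lemma}

\begin{proof}
By a finite covering it suffices to work in a ball in which $u$ is stable. We treat the three terms in order. In each step $\eta$ is a cutoff supported in a smaller ball, where the preceding bounds hold.

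By \eqref{ids}, $\eps^2\Delta w-W''(u)w=\sqrt2\,w^2q$. So $D^2E_\eps(w\eta)\ge0$ reads
\[
\sqrt2\int\frac{wq}{\eps^2}\,\eta^2\,d\mu\le\int|\nabla\eta|^2d\mu.
\]
Since $wq/\eps^2\ge-4K$ by Lemma \ref{modica}, the first term is bounded.

Multiply \eqref{bochner} by $\eta^2$ and integrate against $\mu$. This gives
\[
\int|\nabla^2\rho|^2\eta^2d\mu\le C+\int\eta\la\nabla\eta,\nabla q\ra\,d\mu.
\]
As $|\nabla q|\le4|\nabla^2\rho|$, the Cauchy--Schwarz inequality bounds the second term.

For the third term, put $f=\eta^2w^3q$ and $I=\int\eta^2w^3|\nabla q|\,dx$. We must show $I\le C\eps^2$. By \eqref{ids} and \eqref{bochner},
\[
\eps|\nabla w|+\eps^2|\Delta w|\le Cw,\qquad|\Delta q|\le C\big(\eps^{-1}|\nabla q|+\eps^{-2}|q|+|\nabla^2\rho|^2+1\big).
\]
The first two bounds then imply
\[
\|f\|_{L^1}\le C\eps^3,\qquad\|\Delta f\|_{L^1}\le C(\eps^{-1}I+\eps),\qquad I\le\|\nabla f\|_{L^1}+C\eps^2.
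\]
Here the term $w^3\la\nabla\eta^2,\nabla q\ra$ of $\Delta f$ is estimated using $|\nabla q|\le4|\nabla^2\rho|$. On a closed manifold $\|\nabla P_t\|_{L^1\to L^1}\le Ct^{-1/2}$ for $t\le1$. Writing $f=P_{\ell^2}f-\int_0^{\ell^2}P_t\Delta f\,dt$, we get
\[
\|\nabla f\|_{L^1}\le C\big(\ell^{-1}\|f\|_{L^1}+\ell\|\Delta f\|_{L^1}\big)\qquad\text{for }0<\ell\le1.
\]
Take $\ell=a\eps$, with $a$ a constant small enough to absorb the term containing $I$.
\end{proof}

Where $\tau>0$, let $\mathcal P=\{e,\nu\}^\perp$, a subspace of dimension $n-1$. Let $\beta$ be the norm of the restriction of $\nabla^2\rho$ to $TM\times\mathcal P$. The next lemma is a Riemannian form of Tonegawa's horizontal stability inequality \cite[Proposition 4]{To}, which is the analogue of the tilt inequality in \cite{SS}.

\begin{lemma}\label{schoen}
We have $\int_{U\cap\{\tau\ge1/4\}}\beta^2\,d\mu\to0$.
\end{lemma}

\begin{proof}
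Let $\Pi$ be the orthogonal projection onto $e^\perp$. Put $Y=\Pi\nabla u$ and $\mathcal S=\nabla^2z$. Then $|Y|=\tau|\nabla u|$, and
\[
\nabla_ee=0,\qquad\mathcal Se=0,\qquad(\nabla_v\Pi)v'=-\la\mathcal Sv,v'\ra e-\la e,v'\ra\mathcal Sv.
\]
The rough Laplacian satisfies $\Delta\nabla u=\eps^{-2}W''(u)\nabla u+\Ric_M(\nabla u)$. Therefore
\[
\la Y,\Delta Y\ra=\eps^{-2}W''(u)|Y|^2-2\nabla^2u(e,\mathcal SY)+O(|Y||\nabla u|).
\]
Since $\nabla_eY=\Pi\nabla_e\nabla u$ and $\mathcal SY\perp e$,
\[
2\nabla^2u(e,\mathcal SY)=2\la\nabla_eY,\mathcal SY\ra=\partial_z\la Y,\mathcal SY\ra+O(|Y|^2).
\]
Let $\eta$ be a cutoff in a ball where $u$ is stable. Test stability with $|Y|\eta$ and integrate by parts:
\begin{align*}
\int\eta^2\big(|\nabla Y|^2-|\nabla|Y||^2\big)&=\int|\nabla(\eta Y)|^2-|\nabla(\eta|Y|)|^2\\
&\le\int|Y|^2|\nabla\eta|^2-\eta^2\la Y,\Delta Y\ra+\eps^{-2}W''(u)|Y|^2\eta^2\\
&\le C\int_{\spt\eta}|Y||\nabla u|.
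\end{align*}
In the last step the term $\eta^2\partial_z\la Y,\mathcal SY\ra$ was integrated by parts. By \eqref{tilt}, $\eps$ times the last integral tends to zero.

The integrand on the left is nonnegative a.e. Where $Y\ne0$, the quantity $|\nabla Y|^2-|\nabla|Y||^2$ is the squared norm of the component of $\nabla Y$ orthogonal to $Y$. For a unit vector $v\in\mathcal P\subset Y^\perp$ we have $\la\nabla Y,v\ra=\eps^{-1}w\,\nabla^2\rho(\cdot,v)+O(|\nabla u|)$. So
\[
\eps^{-1}w^2\beta^2\le2\eps\big(|\nabla Y|^2-|\nabla|Y||^2\big)+C\eps|\nabla u|^2.
\]
Integrate over $\{\tau\ge\frac14\}$ and use \eqref{tilt} again.
\end{proof}

\subsection{Choice of a level set}
Where $\nabla\rho\ne0$, define
\[
B=\tau+\beta\,\mathbf1_{\{\tau\ge1/4\}},\qquad D=\frac{\eps^{-1}|q|+|\nabla q|+\eps|\nabla^2\rho|^2}{|\nabla\rho|}.
\]
On a regular level set $\Gamma$ of $\rho$, the mean curvature and the second fundamental form satisfy
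\begin{equation}\label{pointwise}
|H_\Gamma|\le CD,\qquad(1+|A_\Gamma|)\,\mathbf1_{\{\tau\ge1/4\}}\le C(B+D).
\end{equation}
To see this, suppose first that $|\nabla\rho|<\frac12$. Then $q>\frac34$ and $|\nabla^2\rho|\le\eps^{-1}+\eps|\nabla^2\rho|^2$, so $|A_\Gamma|\le CD$. Now suppose $|\nabla\rho|\ge\frac12$. Then
\[
|\nabla\rho|\,|H_\Gamma|=|\Delta\rho-\nabla^2\rho(\nu,\nu)|\le\sqrt2\,\eps^{-1}|q|+|\nabla q|.
\]
Since $\mathcal P$ has codimension one in $T\Gamma$, we also have $|A_\Gamma|\le C(|H_\Gamma|+\beta)$ where $\tau>0$.

\begin{lemma}\label{level}
There is a regular value $\eps t$ of $\rho$, with $t=t_k\in(0,1)$, such that $\Gamma=U\cap\{\rho=\eps t\}$ has the following properties.
\begin{itemize}
\item[(i)] $\sup_\Gamma|z|\to0$, $\ \int_\Gamma D\le C\eps$, $\ \int_\Gamma B^2\to0$, and $\int_\Gamma z^2|\nabla\rho|\le C\int_Uz^2\eps|\nabla u|^2$.
\item[(ii)] $\mH^n(\Gamma)\le C$, and $\int_\Gamma\zeta\to m\int_S\zeta$ for all $\zeta\in C_c^1(U)$.
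\item[(iii)] Fix $R>0$. For all $x\in S'$ outside a set of measure $o(1)$, every point of $\Gamma\cap\pi^{-1}(x)$ satisfies $|\partial_z\rho|\ge\frac12$, and any two of these points are more than $R\eps$ apart.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim holds because $|u|\to1$ locally uniformly off $\spt V$. On $\{0<\rho<\eps\}$ the function $w$ is bounded below. So for $F\ge0$ the coarea formula gives
\[
\int_0^1\Big(\int_{U\cap\{\rho=\eps t\}}F\Big)dt\le C\int_{U\cap\{0<\rho<\eps\}}F|\nabla\rho|\,d\mu.
\]
For $F=D$ the right side is $O(\eps)$, by Lemma \ref{integral}. For $F=B^2$ it is $o(1)$, by Lemma \ref{schoen}, \eqref{tilt} and the Cauchy--Schwarz inequality. For $F=z^2|\nabla\rho|$ it is at most $C\int_Uz^2\eps|\nabla u|^2$. Chebyshev's inequality and Sard's theorem give one $t$ that works for all three.

(ii) Write $w=w_0(\rho/\eps)$, so that $\int_\R w_0^2=\sigma$. Put $\kappa(s)=\sigma^{-1}\int_{-\infty}^sw_0^2-\mathbf1_{\{s>t\}}$. Then $|\kappa|\le Cw_0^2$, uniformly in $t\in(0,1)$. For $\zeta\in C^1(M)$, apply the divergence theorem to $\kappa(\rho/\eps)\zeta\nabla\rho$ on both sides of the level set:
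\[
\int_{\{\rho=\eps t\}}\zeta|\nabla\rho|=\sigma^{-1}\int_M\zeta\,\eps|\nabla u|^2+\int_M\kappa(\rho/\eps)\big(\zeta\Delta\rho+\la\nabla\zeta,\nabla\rho\ra\big).
\]
The last integral is bounded by $C\int|q|\,d\mu+C\eps=o(1)$. So the left side tends to $\int\zeta\,d\|V\|$. Finally $\big|1-|\nabla\rho|\big|\le|q|\le2\eps D$, and (ii) follows from (i).

(iii) We have $(\partial_z\rho)^2=(1-q)(1-\tau^2)$. So the part of $\Gamma$ where $|\partial_z\rho|<\frac12$ has area $o(1)$ by (i), and so does its projection. Consider a fibre outside this projection which contains two points of $\Gamma$ within distance $R\eps$. By Rolle's theorem $\partial_z\rho$ vanishes somewhere between them. On that segment $|\rho|\le(1+2R)\eps$, so $w$ is bounded below in terms of $R$. Hence $\int w^2|\nabla^2\rho|\,dz\ge c_R>0$ on the fibre. The set of such $x$ therefore has measure at most $C_R\,\eps\int_U|\nabla^2\rho|\,d\mu=O(\eps)$.
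\end{proof}

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. For $x\in S'$, the points of $\Gamma\cap\pi^{-1}(x)$ with $\tau\le\frac12$ form a compact discrete set. So over a neighborhood of $x$, the set $\Gamma\cap\{\tau\le\frac12\}$ is contained in finitely many disjoint smooth graphs $z=f_l$. These graphs lie in $\Gamma$ and satisfy $|\nabla f_l|\le1$. Their number need not be bounded.

Write $\chi_l,\tau_l,B_l,D_l$ for the values of $\chi(\tau),\tau,B,D$ on the $l$-th graph. At each point of $S'$, sums over $l$ run over the graphs with $\tau_l\le\frac12$. We have $|\nabla\chi_l|\le C(1+|A_\Gamma|)\mathbf1_{\{\tau\ge1/4\}}$. So by \eqref{pointwise} there is a measurable splitting
\begin{equation}\label{split}
\nabla\chi_l=\alpha_l+\alpha_l',\qquad|\alpha_l|\le CB_l,\qquad|\alpha_l'|\le CD_l.
\end{equation}
By Lemma \ref{level}(i) and the area formula,
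\begin{equation}\label{sums}
\int_{S'}\sum_lB_l^2\to0,\qquad\int_{S'}\sum_lD_l\le C\eps.
\end{equation}
The weighted number of sheets $N=\sum_l\chi_l^2$ is a smooth function on $S'$.

\begin{lemma}\label{count}
We have $N\to m$ and $\sum_{i<j}\chi_i^2\chi_j^2\to\binom m2$ in measure on $S'$.
\end{lemma}

\begin{proof}
The Jacobian $J_\pi$ of $\pi|_\Gamma$ satisfies $|\chi(\tau)^2J_\pi-1|\le C(\tau+|z|)$. By the area formula and Lemma \ref{level}(i),(ii), $N\to m$ as distributions. Moreover $\int_{S'}|\nabla N|\le C\int_\Gamma(B+D)\to0$. The Poincar\'e inequality gives $N\to m$ in $L^1_{\rm loc}$. Next, $0\le N-\sum\chi_l^4\le C\sum\tau_l^2$, which tends to zero in $L^1$. Now use $2\sum_{i<j}\chi_i^2\chi_j^2=N^2-\sum\chi_l^4$.
\end{proof}

\subsection{The stability inequality}

\begin{proof}[Proof of Theorem \ref{key}]
Given $\eta\in C_c^\infty(S)$, choose $S'$ containing its support.

\emph{Step 1: the equation for a pair of sheets.} In Fermi coordinates the metric is $g_z+dz^2$ and the volume form is $J(x,z)\,dx\,dz$. Since $S$ is minimal, $J=1-\frac12Qz^2+O(|z|^3)$. The area of a graph is $\int F(x,f,\nabla f)\,dx$, where $F(x,z,v)=J(x,z)(1+|v|^2_{g_z})^{1/2}$. So by \eqref{pointwise},
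\[
\dv_SF_v(x,f_l,\nabla f_l)-F_z(x,f_l,\nabla f_l)=h_l,\qquad|h_l|\le CD_l.
\]
Label the graphs so that $f_i<f_j$ for $i<j$. For such a pair, the gap $s=f_j-f_i>0$ solves
\begin{equation}\label{gap}
\dv_S(a\nabla s+bs)-\la b,\nabla s\ra-cs=h_j-h_i.
\end{equation}
Here $a,b,c$ are the averages of $F_{vv},F_{vz},F_{zz}$ over the segment from $(f_i,\nabla f_i)$ to $(f_j,\nabla f_j)$. At $(z,v)=(0,0)$ these derivatives equal $\mathrm{Id}$, $0$ and $-Q$. Hence $a$ is symmetric, $C^{-1}\le a\le C$, and
\begin{equation}\label{coeff}
|a-\mathrm{Id}|+|b|+|c+Q|\le C(\tau_i+\tau_j)+o(1).
\end{equation}

\emph{Step 2: the test field.} Let $\theta$ be a smooth cutoff equal to $1$ on $[0,m+1]$ and to $0$ on $[m+2,\infty)$. Fix $L>0$. The constants $C$ below do not depend on $L$, and we take $k$ so large that $L\eps\le1$. For each pair $i<j$ put
\[
\zeta=\eta\,\theta(N)\,\chi_i\chi_j,\qquad T=\frac{\nabla s}{s+L\eps},\qquad\vartheta=\frac s{s+L\eps}.
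\]
Consider the vector field $\sum_{i<j}\zeta^2(aT+\vartheta b)$. It is locally a finite sum of smooth terms. Reversing the local normal of $S$ reverses the order of the graphs, but leaves $s,a,b,c$ unchanged for each pair. So the field is globally defined, smooth and compactly supported on $S'$, even when $S$ is one-sided. Its divergence integrates to zero.

By \eqref{gap}, the divergence of one term equals
\[
c\vartheta\zeta^2-\zeta^2\la aT,T\ra+2\zeta\la\nabla\zeta,aT+\vartheta b\ra+(1-\vartheta)\zeta^2\la b,T\ra+\frac{\zeta^2(h_j-h_i)}{s+L\eps}.
\]
Using \eqref{split}, write $\nabla\zeta=Z+Z'$ with $Z=\theta(N)\chi_i\chi_j\nabla\eta+Z''$, where
\[
Z''=2\eta\,\theta'(N)\chi_i\chi_j\sum_l\chi_l\alpha_l+\eta\,\theta(N)(\chi_j\alpha_i+\chi_i\alpha_j),
\]
and $Z'$ is the same expression as $Z''$ with $\alpha'$ in place of $\alpha$.

We treat the two parts differently. For the term containing $Z'$ we use only $|T|\le2/(L\eps)$. For the other terms containing $T$ we complete the square:
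\[
-\zeta^2\la aT,T\ra+2\zeta\big\la T,aZ+\tfrac12(1-\vartheta)\zeta b\big\ra\le\la aZ,Z\ra+C|b|\big(|\zeta||Z|+\zeta^2\big).
\]
Summing over pairs and integrating, we obtain
\begin{equation}\label{master}
\begin{aligned}
0\le{}&\int\sum_{i<j}\Big(c\vartheta\zeta^2+\la aZ,Z\ra+C|b|\big(|\zeta||Z|+\zeta^2\big)\Big)\\
&+\frac C{L\eps}\int\sum_{i<j}\Big(|\zeta||Z'|+\zeta^2(D_i+D_j)\Big).
\end{aligned}
\end{equation}

\emph{Step 3: passage to the limit.} All terms vanish unless $N\le m+2$. On that set
\[
\sum_{i<j}\chi_i^2\chi_j^2\le C,\qquad\Big|\sum_l\chi_l\alpha_l\Big|^2\le C\sum_lB_l^2.
\]
It follows that
\[
\sum_{i<j}|Z''|^2\le C\sum_lB_l^2,\qquad\sum_{i<j}\Big(|\zeta||Z'|+\zeta^2(D_i+D_j)\Big)\le C\sum_lD_l.
\]
By \eqref{sums}, the second line of \eqref{master} is at most $C/L$, and all terms involving $Z''$ tend to zero. We also have
\[
\sum_{i<j}\theta(N)^2\chi_i^2\chi_j^2(\tau_i+\tau_j)\le C\sum_l\tau_l,
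\]
and the right side tends to zero in $L^1$. So by \eqref{coeff} we may replace $a,b,c$ by $\mathrm{Id},0,-Q$, with error $o(1)$.

For each $R$, Lemma \ref{level}(iii) shows that $\vartheta\ge R/(R+L)$ for all pairs, off a set of measure $o(1)$. So we may also replace $\vartheta$ by $1$. The function $\theta(N)^2\sum_{i<j}\chi_i^2\chi_j^2$ is bounded, and it tends to $\binom m2$ in measure by Lemma \ref{count}. Thus \eqref{master} becomes, in the limit,
\[
0\le\binom m2\int_S\big(|\nabla\eta|^2-Q\eta^2\big)+\frac CL.
\]
Since $m\ge2$, letting $L\to\infty$ proves the theorem.
\end{proof}

Guaraco, Marques and Neves \cite{GMN} showed that strictly stable components have multiplicity one. The estimates above give a short proof of the case we need.

\begin{proposition}\label{strict}
Let $S_0$ be a compact component of $\reg V$ with multiplicity $m\ge2$. Suppose that \eqref{locstab} holds for some nonempty open $S\subset S_0$. Then the first eigenvalue $\lambda$ of $-\Delta_{S_0}-Q$ on functions satisfies $\lambda\le0$.
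\end{proposition}

\begin{proof}
Suppose $\lambda>0$. Let $\varphi>0$ be a first eigenfunction and put $\psi=\log\varphi\circ\pi$. On a tube around $S_0$ define the vector field $\xi=ze-z^2\nabla\psi$, which does not depend on the sign of $z$.

Let $e^\top$ be the projection of $e$ onto $\nu^\perp$, so that $|e^\top|=\tau$. We have
\[
\Delta z=-Qz+O(z^2),\qquad\nabla^2z(\nu,\nu)=O(\tau^2),\qquad Q+\Delta_{S_0}\psi=-\lambda-|\nabla\psi|^2\ \text{ on }S_0.
\]
Therefore
\[
\dv_{\nu^\perp}\xi=|e^\top-z\nabla\psi|^2+\lambda z^2+O\big(|z|(z^2+\tau^2)\big).
\]
For small $r$ it follows that, on $\{|z|\le2r\}$, we have $\dv_{\nu^\perp}\xi\ge c_0z^2$ with $c_0>0$, and $0\le\dv\xi\le2$. We also take $r$ so small that this tube meets $\spt V$ only in $S_0$.

Cut off $\xi$ in the shell $\{r\le|z|\le2r\}$, and call the result $\tilde\xi$. Since $u$ is critical under inner variations,
\[
\int\eps|\nabla u|^2\dv_{\nu^\perp}\tilde\xi=-\frac12\int q\,\dv\tilde\xi\,d\mu.
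\]
Near the shell $u^2\to1$ uniformly, so $\eps^2\Delta w\ge w$ there by \eqref{ids}. Integrating against a cutoff and using $\int_Mw\le C\eps$, we see that the shell has $\mu$-measure $O(\eps^2)$. It thus contributes $O(\eps^2)$ to both sides. By Lemma \ref{modica}, the rest of the right side is at most $C\eps\int w^{3/2}\le C\eps^2$. Hence
\[
\int_{\{|z|\le r\}}z^2\eps|\nabla u|^2\le C\eps^2.
\]

Take a small ball $S'\Subset S$ and the level set $\Gamma$ of Lemma \ref{level}. Then $\int_\Gamma z^2|\nabla\rho|\le C\eps^2$. Fix $R>0$. By Lemmas \ref{count} and \ref{level}(iii), all fibres outside a set of measure $o(1)$ contain two points of $\Gamma$ which have $|\nabla\rho|\ge\frac12$ and are more than $R\eps$ apart. One of them has $|z|\ge R\eps/2$. So $\int_\Gamma z^2|\nabla\rho|\ge c_1R^2\eps^2$ for large $k$, with $c_1>0$ independent of $R$. This is a contradiction for large $R$.
\end{proof}

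\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\eps_k\to0$ and solutions $u_k$ from Proposition \ref{critical}. Let $V$ be a subsequential limit. By Theorems \ref{known}(a) and \ref{compare}, $\|V\|(M)=\omega_p^G(M)>0$. By Proposition \ref{regular}, $\Sigma=\spt V$ is a minimal $G$-hypersurface with $\Index_G(\Sigma)\le p$. Let $m$ be the multiplicity of $V$.

(i) Let $S$ be a component of $\reg\Sigma$ with $m\ge2$. Theorem \ref{key} applies to each component of $S\setminus\mathcal B$, so \eqref{stab} holds for functions supported away from $\mathcal B$. By (R3) it holds for all $\eta\in C_c^\infty(S)$. If $S$ is compact, Proposition \ref{strict} then shows that the first eigenvalue of $-\Delta_S-Q$ is zero. A first eigenfunction is the required solution.

(ii) Suppose $m\equiv1$. By the parity statement in Theorem \ref{known}(a), $u_k$ tends to $1$ on one side of each regular point and to $-1$ on the other. So $\Sigma$ bounds the invariant open set $\{y\notin\Sigma:u_k(y)\to1\}$.

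Suppose also that $\Sigma$ is smooth. The group acts on the span of the eigenfields of the Jacobi operator with negative eigenvalue. This span is the direct sum of its invariant part, which has dimension $\Index_G(\Sigma)$, and the space $\mathcal X$ of fields with zero $G$-average.

By Theorem \ref{known}(c), for large $k$ the functions $\la\hat\xi,\nabla u_k\ra$, $\xi\in\mathcal X$, form a space of dimension $\dim\mathcal X$ on which $D^2E_{\eps_k}$ is negative definite. They have zero $G$-average, so they are orthogonal to $H^1_G$, both in $L^2$ and for $D^2E_{\eps_k}$. By Proposition \ref{critical}, $D^2E_{\eps_k}\le0$ on a $p$-dimensional subspace of $H^1_G$. Theorem \ref{known}(d) now gives
\[
p+\dim\mathcal X\le\Index(u_k)+\Null(u_k)\le\Index_G(\Sigma)+\dim\mathcal X+\Null(\Sigma).\qedhere
\]
\end{proof}

\begin{remark}
The proof of (i) does not use the min-max origin of the solutions. It applies to any sequence of invariant solutions with bounded energy and bounded $G$-index. In particular, if $\Ric_M>0$ and $n+1\ge3$, every limit of solutions with bounded energy and Morse index has multiplicity one, by the first step of the proof of Theorem \ref{main} below.
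\end{remark}

\begin{proof}[Proof of Corollary \ref{generic}]
Let $\Sigma$ and $m$ be as in Theorem \ref{general}. By Remark \ref{rem:sharp}(i), $\Sigma$ is smooth. If $m\ge2$ on a component, part (i) gives a nonzero Jacobi field on that component or on its two-sided double cover. This is impossible for a $G$-bumpy metric, so $m\equiv1$. Also $\Null(\Sigma)=0$. Part (ii) then gives $\Index_G(\Sigma)\ge p$.
\end{proof}

For the first width we need sweepouts adapted to a given hypersurface. We use distance level sets, as in \cite{Z17}, and the logarithmic neck of \cite{KMN}, as in \cite{RL,W}.

\begin{proposition}\label{least}
Suppose $\Ric_M>0$, and let $\Sigma$ be a minimal $G$-hypersurface. Then $\Sigma$ is connected and $W^G(M)<2\mH^n(\Sigma)$. If $\Sigma$ bounds an invariant open set, then $W^G(M)\le\mH^n(\Sigma)$.
\end{proposition}

\begin{proof}
Let $x\in\Sigma$ be a nearest point to some $y\notin\Sigma$. A tangent cone at $x$ is a stationary cone in a half-space, hence a multiple of a hyperplane. By (R2), $x$ is regular. If $\Sigma$ were a disjoint union of two nonempty compact pieces, a shortest geodesic between them would therefore join regular points. Its second variation would contradict $\Ric_M>0$, as in Frankel's theorem \cite{Fr}. So $\Sigma$ is connected.

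Let $d=\dist(\cdot,\Sigma)$, and choose $k_0>0$ with $\Ric_M\ge nk_0^2$. For $t>0$, every point of $\{d=t\}$ is the endpoint of a minimizing normal geodesic from $\reg\Sigma$. Along such a geodesic the Jacobian of the normal exponential map is at most $\cos^n(k_0t)$ \cite{HK}. In particular all level sets of $d$ have zero volume.

A continuous path from $\emptyset$ to $M$ in $\CG$, together with the path of complements, is a $(G,1)$-sweepout. By Theorem \ref{compare} we need not check concentration of mass.

If $\Sigma$ bounds an invariant open set, use the sublevel sets of the signed distance. Each level set is reached from one side of $\Sigma$ only, so its area is at most $\mH^n(\Sigma)$. This proves the last claim.

For general $\Sigma$, fix a nonempty invariant open set $O\Subset\reg\Sigma$. Choose $t_0>0$ so that, over a neighborhood of $\overline O$, the normal exponential map embeds the $t_0$-disc bundle and realizes the distance to $\Sigma$. For small $t_0$ there are $c,C>0$ such that, for Lipschitz $f:O\to[0,t_0]$, the graphs of $\pm f$ over $\{f>0\}$ have total area at most
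\[
\int_{O\cap\{f>0\}}\big(2-2cf^2+C|\nabla f|^2\big).
\]
As in (R3), take an invariant logarithmic cutoff $\psi:\Sigma\to[0,1]$ which vanishes near one orbit in $O$, equals $1$ outside a compact subset of $O$, and satisfies $C\int|\nabla\psi|^2\le c\int_O\psi^2$.

For $0\le t\le t_0$ and $s\ge0$ put $f=\max(t\psi,s)$. Let $\Omega_{t,s}$ be the set $\{d<f\circ\pi\}$ in the $t_0$-tube over $O$, and the set $\{d<\max(t,s)\}$ elsewhere. For $s\le t_0$,
\[
\Per(\Omega_{t,s})\le2\mH^n(\Sigma)-2\mH^n(O\cap\{f=0\})-ct^2\int_O\psi^2.
\]
For $s\ge t_0$ we have $\Per(\Omega_{t_0,s})\le2\cos^n(k_0t_0)\,\mH^n(\Sigma)$.

First increase $t$ from $0$ to $t_0$ with $s=0$. Then increase $s$ with $t=t_0$. This is a continuous path from $\emptyset$ to $M$. On the first part $\{f=0\}$ contains the fixed set $\{\psi=0\}$ of positive measure, and on the second part $t=t_0$. So the perimeters along the path stay below $2\mH^n(\Sigma)$ by a fixed amount.
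\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma_p=\Sigma$ and $m$ be given by Theorem \ref{general}. Let $\zeta_j$ be the cutoffs of (R3) for $Z=\sing\Sigma$. Their restrictions to any component $S$ of $\reg\Sigma$ have compact support. Since $Q\ge\min\Ric_M>0$,
\begin{equation}\label{unstable}
\int_S\big(|\nabla\zeta_j|^2-Q\zeta_j^2\big)<0\qquad\text{for large }j.
\end{equation}
So no component is stable, and Theorem \ref{general}(i) gives $m\equiv1$. Hence $\mH^n(\Sigma_p)=\omega_p^G(M)$, and Theorem \ref{general}(ii) gives assertion (i).

The inequality \eqref{unstable} also holds with $\reg\Sigma$ in place of $S$. Symmetrize $\zeta_j$ by \eqref{sym} and multiply by the invariant unit normal. This shows $\Index_G(\Sigma_p)\ge1$. Together with the upper bound in Theorem \ref{general}, it proves (ii).

Connectedness and (iii) follow from Proposition \ref{least}, since $\mH^n(\Sigma_1)=W^G(M)$.
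\end{proof}

\end{document}
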